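\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\rmd}{\,{\rm d}}

\begin{document}

\title{Potential theory of subordinators of positive order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the bound $\phi(\lambda)\gtrsim\lambda^\sigma$ on the Laplace exponent implies for the Green function and the hitting properties of a subordinator, with no scaling condition and no assumption on the L\'evy measure. The critical order is $2/3$. For $\sigma\ge 2/3$ a continuous Green function always exists, while for $\sigma<2/3$ the whole range may lie in a fixed null set. We find the exact Hausdorff dimension above which every set is hit. It exceeds the classical value $1-\sigma$ for every $\sigma<1$, and it jumps from $1/2$ to $1$ at the critical order. We also find the critical curve for the intersection of two independent ranges.
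\end{abstract}

\maketitle

\section{Introduction}

Potential theory of subordinators is modelled on the $\sigma$-stable case. There the Green function is a multiple of $x^{\sigma-1}$, sets of dimension greater than $1-\sigma$ are hit, and translates of two independent ranges meet when the indices add up to more than one. These facts have been extended to many other subordinators under regularity assumptions. For polar sets and intersections we refer to Hawkes \cite{H75,H77} and Bertoin \cite{B99a,B99b}, where monotone Green functions play an important role. For the regularly varying case of renewal theory see Garsia and Lamperti \cite{GL} and Caravenna and Doney \cite{CD}. Grzywny, Le\.zaj and Trojan \cite{GLT} replaced regular variation by weak scaling conditions on the Laplace exponent $\phi$ and on $-\phi''$. They obtained existence and asymptotics of transition densities. They also proved the estimate $G(x)\approx 1/(x\phi(1/x))$ for the Green function under lower and upper scaling, provided that the L\'evy density is monotone or the lower scaling index exceeds $1/2$.

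Scaling conditions compare any two large frequencies. In this article we only keep the growth of $\phi$. A subordinator $\bfT=(T_t\colon t\ge0)$ is said to have \emph{order at least $\sigma$}, where $\sigma\in(0,1]$, if
\begin{equation}\label{eq:order}
\liminf_{\lambda\to\infty}\lambda^{-\sigma}\phi(\lambda)>0 .
\end{equation}
By a theorem of Horowitz \cite{Hor}, the supremum of such $\sigma$ is the Hausdorff dimension of the range $\calR=\{T_t\colon t>0\}$. So we are asking what the dimension of a regenerative set says about its potential theory.

For a general process, hitting and intersection problems are governed by Fourier criteria, see Kesten \cite{Kes}, Hawkes \cite{H79}, and Khoshnevisan and Xiao \cite{KX}. These involve the characteristic exponent $\psi$, which may oscillate strongly and be much smaller than $\phi$. Orey \cite{Orey} used such oscillations to construct singular infinitely divisible laws of large index, and indeed no order $\sigma<1$ guarantees transition densities (Proposition \ref{prop:nodensity}). For the potential measure $U=\int_0^\infty\PP(T_t\in\cdot\,)\rmd t$ there is a phase transition.

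\begin{maintheorem}\label{thm:A}
\leavevmode
\begin{enumerate}
\item If $\bfT$ has order at least $2/3$, then $U$ has a locally square integrable density $G$, which is continuous and strictly positive on $(0,\infty)$.
\item Let $f\colon[0,\infty)\to[0,\infty)$ be continuous, increasing, concave and unbounded, with $f(0)=0$ and $\liminf_{\lambda\to\infty}\lambda^{-2/3}f(\lambda)=0$. Then there are a subordinator with $\phi(\lambda)\ge f(\lambda)$ for all large $\lambda$, and a Borel set $A$ of Lebesgue measure zero, such that $\calR\subset A$ almost surely. In particular, $U$ is singular.
\end{enumerate}
\end{maintheorem}

One could expect the stable picture to be restored above the critical order. This is true for the Sobolev inequality (Corollary \ref{cor:sobolev}), but not for polar sets. A Borel set $K$ is \emph{essentially polar} if $|K-\calR|=0$ almost surely, or equivalently, if from almost every starting point the process does not hit $K$. We set
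\[
\kappa(\sigma)=
\begin{cases}
1&\text{if }0<\sigma<2/3,\\[1mm]
\dfrac{1-\sqrt{1-2(1-\sigma)(2-\sigma)}}{2-\sigma}&\text{if }2/3\le\sigma\le1 .
\end{cases}
\]

\begin{maintheorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item If $\bfT$ has order at least $\sigma$ and $K\subset\RR$ is a Borel set with $\dim K>\kappa(\sigma)$, then $|K-\calR|>0$ almost surely.
\item For every $\sigma\in(0,1)$ there is a subordinator of order at least $\sigma$ which has an essentially polar set of dimension $\kappa(\sigma)$.
\end{enumerate}
\end{maintheorem}

We have $\kappa(2/3)=1/2$, and $\kappa(\sigma)>1-\sigma$ for all $\sigma<1$. Thus counting codimensions gives the wrong answer at every order below one. When $K$ is the range of another subordinator, the threshold is a third curve,
\[
\tau(\sigma)=
\begin{cases}
1-\sigma+\dfrac{\sigma^2}{2-\sigma}&\text{if }0<\sigma\le1/2,\\[2mm]
2/3&\text{if }1/2\le\sigma\le1 .
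\end{cases}
\]

\begin{maintheorem}\label{thm:C}
Let $0<\sigma_1\le\sigma_2\le1$.
\begin{enumerate}
\item If $\sigma_2>\tau(\sigma_1)$, then the ranges of any two independent subordinators of orders at least $\sigma_1$ and $\sigma_2$ satisfy $|\calR_1-\calR_2|>0$ almost surely.
\item If $\sigma_2<\tau(\sigma_1)$, then there are independent subordinators of orders at least $\sigma_1$ and $\sigma_2$ with $|\calR_1-\calR_2|=0$ almost surely.
\end{enumerate}
\end{maintheorem}

The set $\calR_1-\calR_2$ consists of those $x$ for which $\calR_1$ meets $x+\calR_2$. So the classical condition $\sigma_1+\sigma_2>1$ is not sufficient for general regenerative sets, and Theorem \ref{thm:C} gives its optimal replacement. We do not decide the case $\sigma_2=\tau(\sigma_1)$ in general. We also stress that the results concern existence, integrability and hitting. We do not obtain two-sided pointwise estimates of the kind proved in \cite{GLT}.

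The energy criterion that we use is classical. The new ingredient is a description of the sets $\{|\psi|\le s\}$. If $|\psi(\lambda)|$ is much smaller than $\phi(\lambda)$, then the jumps below $1/\lambda$ carry little mean, so $\phi$ has a long flat stretch beyond $\lambda$. Condition \eqref{eq:order} limits the length of this stretch. Truncated second moments are used in a related way by Kallenberg \cite{Kal} for transition densities. The examples use widely separated lattice jumps as in \cite{Orey}, together with Cantor sets built from arithmetic progressions as in \cite{KM}. At each scale the mean of the smaller jumps is absorbed into the spacing of the lattice, and only their fluctuation remains. This is the source of the exponent $2/3$.

Section \ref{sec:2} fixes the framework. In Section \ref{sec:3} we study the sublevel sets of $|\psi|$ and construct the Green function. The hitting estimates are proved in Section \ref{sec:4}, and all the examples are built in Section \ref{sec:5}. Section \ref{sec:6} contains two applications.

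\subsection*{Notation}
The symbols $\lesssim$, $\gtrsim$ and $\approx$ denote inequalities up to positive constants. These may depend on the processes, measures and exponents under consideration, but not on $s$, $\lambda$ or $n$. We write $|A|$ for Lebesgue measure, $\dim A$ for Hausdorff dimension, and $\hat\mu(\xi)=\int e^{i\xi x}\mu({\rm d}x)$.

\section{Preliminaries}\label{sec:2}

Let $\bfT$ be a subordinator with drift $b\ge0$ and L\'evy measure $\nu$. Then $\EE e^{-\lambda T_t}=e^{-t\phi(\lambda)}$ and $\EE e^{i\xi T_t}=e^{-t\psi(\xi)}$, where
\[
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda y})\,\nu({\rm d}y),\qquad \psi(\xi)=\phi(-i\xi).
\]
For $s>0$ the measure $U^s=\int_0^\infty e^{-st}\PP(T_t\in\cdot\,)\rmd t$ has Laplace transform $1/(s+\phi)$ and Fourier transform $1/(s+\psi)$. Put
\[
m(r)=b+\int_{(0,r]}y\,\nu({\rm d}y),\qquad \bar\nu(r)=\nu((r,\infty)).
\]
Since $\frac12\min\{1,u\}\le1-e^{-u}\le\min\{1,u\}$, for all $\lambda,r>0$ we have
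\begin{equation}\label{eq:phi}
\tfrac12\big(\lambda m(1/\lambda)+\bar\nu(1/\lambda)\big)\le\phi(\lambda)\le\lambda m(r)+\bar\nu(r).
\end{equation}
In particular, using the concavity of $\phi$,
\begin{equation}\label{eq:psiup}
|\psi(\xi)|\le4\phi(|\xi|)\le4\phi(1)\max\{1,|\xi|\}.
\end{equation}
Condition \eqref{eq:order} is equivalent to $1+\phi(\lambda)\gtrsim\lambda^\sigma$ for all $\lambda>0$. As $\Re\psi\ge0$, we also have $|1+\psi|\ge\max\{1,|\psi|\}$.

Next, observe that
\[
\psi(\xi)+\psi(\eta)-\psi(\xi+\eta)=\int(1-e^{i\xi y})(1-e^{i\eta y})\,\nu({\rm d}y),
\qquad
\int|1-e^{i\xi y}|^2\,\nu({\rm d}y)=2\Re\psi(\xi).
\]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:subadd}
|\psi(\xi\pm\eta)|\le2\big(|\psi(\xi)|+|\psi(\eta)|\big).
\end{equation}

The next lemma is the easy half of the criteria in \cite{H79,KX}.

\begin{lemma}\label{lem:energy}
\leavevmode
\begin{enumerate}
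\item If a Borel set $K$ carries a probability measure $\mu$ with $\int|\hat\mu|^2\,|1+\psi|^{-1}\rmd\xi<\infty$, then $|K-\calR|>0$ almost surely.
\item If two independent subordinators satisfy $\int|1+\psi_1|^{-1}|1+\psi_2|^{-1}\rmd\xi<\infty$, then $|\calR_1-\calR_2|>0$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
The random probability measure $\omega=\int_0^\infty e^{-t}\delta_{-T_t}\rmd t$ satisfies
\[
\EE|\hat\omega(\xi)|^2=2\Re\int_0^\infty\!\!\int_0^\infty e^{-2t-u}e^{-u\psi(\xi)}\rmd u\rmd t=\Re\frac1{1+\psi(\xi)}\le\frac1{|1+\psi(\xi)|}.
\]
In case (1) it follows that $\mu*\omega$ almost surely has a density in $L^2$, and this measure is carried by $K-\calR$. In case (2) take for $\mu$ the measure $\int_0^\infty e^{-t}\delta_{T^{(1)}_t}\rmd t$ and use independence.
\end{proof}

\section{Sublevel sets and existence of the Green function}\label{sec:3}

For $s\ge1$ let $S_s=\{\xi\in\RR\colon|\psi(\xi)|\le s\}$. This is a closed symmetric set. The first lemma holds for every subordinator.

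\begin{lemma}\label{lem:size}
Let $s\ge1$, $\lambda>0$ and $M=s+\phi(\lambda)$. Then
\begin{equation}\label{eq:size}
\big|S_s\cap[-\lambda,\lambda]\big|\le8\pi\lambda s/M .
\end{equation}
Moreover, $S_s\cap[-\lambda,\lambda]$ can be covered by $\lesssim(\lambda+s)/M$ intervals of length $2s$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
\frac1\pi\int_\RR\frac{\lambda}{\lambda^2+\xi^2}\,\Re\frac1{s+\psi(\xi)}\rmd\xi=\int e^{-\lambda y}\,U^s({\rm d}y)=\frac1M .
\]
The integrand is nonnegative, and on $S_s\cap[-\lambda,\lambda]$ it is at least $(2\lambda)^{-1}(4s)^{-1}$. This gives \eqref{eq:size}.

Now take a maximal $s$-separated subset of $S_s\cap[-\lambda,\lambda]$. The open intervals of length $s$ centred at its points are disjoint. By \eqref{eq:psiup} and \eqref{eq:subadd} they lie in $S_{Cs}\cap[-\lambda-s,\lambda+s]$ for a constant $C\ge1$. By \eqref{eq:size} there are $\lesssim(\lambda+s)/M$ of them. The concentric intervals of length $2s$ form the required cover.
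\end{proof}

The second lemma shows that $|\psi|$ can be small at a high frequency only if $\phi$ is large there.

\begin{lemma}\label{lem:flat}
Let $s\ge1$, $\lambda\in S_s$, $\lambda>0$ and $M=s+\phi(\lambda)$. Then
\begin{equation}\label{eq:flat}
\phi\big(\lambda\sqrt{M/s}\big)\le8M .
\end{equation}
If $\bfT$ has order at least $\sigma$, then
\begin{equation}\label{eq:location}
\lambda\lesssim M^{1/\sigma}(s/M)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $-\Im\psi(\lambda)=b\lambda+\int\sin(\lambda y)\,\nu({\rm d}y)$. The drift and the jumps $y\le1/\lambda$ contribute at least $\frac12\lambda m(1/\lambda)$. By \eqref{eq:phi}, $\bar\nu(1/\lambda)\le2M$. Since $\sin^2u\le2(1-\cos u)$, the remaining jumps satisfy
\[
\bigg|\int_{(1/\lambda,\infty)}\sin(\lambda y)\,\nu({\rm d}y)\bigg|\le\big(2\bar\nu(1/\lambda)\,\Re\psi(\lambda)\big)^{1/2}\le2\sqrt{Ms}.
\]
Therefore $\lambda m(1/\lambda)\le2s+4\sqrt{Ms}\le6\sqrt{Ms}$. The upper bound in \eqref{eq:phi}, applied at the point $\lambda\sqrt{M/s}$ with $r=1/\lambda$, gives \eqref{eq:flat}. Under \eqref{eq:order} we get $(\lambda\sqrt{M/s})^\sigma\lesssim1+8M\lesssim M$, which is \eqref{eq:location}.
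\end{proof}

\begin{remark}
Suppose that $\phi$ has the weak lower scaling property at infinity with a positive index, as in \cite{GLT}. Then \eqref{eq:flat} forces $M\lesssim s$, and so $|\psi(\xi)|\approx\phi(|\xi|)$ for large $|\xi|$. In that case Lemma \ref{lem:energy} gives the classical threshold $1-\sigma$. The exponents in Theorems \ref{thm:A}--\ref{thm:C} are therefore entirely due to flat stretches of $\phi$.
\end{remark}

For $\sigma\ge2/3$ the two lemmas balance each other, and the rearrangement of $|\psi|$ inherits the order of $\phi$.

\begin{theorem}\label{thm:level}
Suppose that $\bfT$ has order at least $\sigma\in[2/3,1]$. Then for all $s\ge1$ the set $S_s$ is compact and $|S_s|\lesssim s^{1/\sigma}$.
\end{theorem}

\begin{proof}
Let $\lambda\in S_s$, $\lambda>0$ and $M=s+\phi(\lambda)$. By \eqref{eq:location}, and since $1/\sigma\le3/2$,
\[
\frac{\lambda s}{M}\lesssim s^{1/\sigma}\Big(\frac sM\Big)^{3/2-1/\sigma}\le s^{1/\sigma}.
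\]
By Lemma \ref{lem:size}, the set $S_s\cap[-\lambda,\lambda]$ has measure $\lesssim s^{1/\sigma}$ and is covered by $\lesssim s^{1/\sigma-1}$ intervals of length $2s$. Neither bound depends on $\lambda\in S_s$, so both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
By Theorem \ref{thm:level},
\[
\int_\RR\frac{{\rm d}\xi}{|1+\psi(\xi)|^2}\lesssim\sum_{j\ge0}4^{-j}|S_{2^j}|\lesssim\sum_{j\ge0}2^{-j/2}<\infty .
\]
Hence $U^1$ has a density in $L^2(\RR)$. The measure $U$ is locally finite, is carried by $[0,\infty)$, and satisfies $U=U^1+U^1*U$. So $U$ has a locally square integrable density $G$. Consequently $G*G$ is continuous on $\RR$ and vanishes on $(-\infty,0]$.

Let $\varrho({\rm d}y)=b\,\delta_0({\rm d}y)+y\,\nu({\rm d}y)$, whose Laplace transform is $\phi'$. The identity $-(1/\phi)'=\phi'/\phi^2$ shows that for almost every $x>0$,
\begin{equation}\label{eq:G}
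xG(x)=\int_{[0,x]}(G*G)(x-y)\,\varrho({\rm d}y).
\end{equation}
The right-hand side is continuous in $x$, so we may choose $G$ continuous on $(0,\infty)$.

The support of $U$ is closed under addition. As $\phi$ is unbounded, it contains arbitrarily small positive numbers, and so it equals $[0,\infty)$. Thus $\{G>0\}$ is open and dense in $(0,\infty)$, which implies $G*G>0$ on $(0,\infty)$. Finally $\varrho([0,x))>0$ for each $x>0$, and \eqref{eq:G} gives $G(x)>0$.
\end{proof}

\section{Hitting estimates}\label{sec:4}

\subsection{Deterministic sets}
For $\sigma\in[2/3,1]$ the number $\kappa=\kappa(\sigma)\in[0,1/2]$ is the smaller root of $(2-\sigma)\kappa^2-2\kappa+2(1-\sigma)=0$. Put
\[
L(z)=\frac1\sigma+z\Big(\frac1\sigma-\frac12\Big),\qquad z_0=\frac{\kappa^2}{1-\kappa}.
\]
The quadratic equation is equivalent to the first of the identities
\begin{equation}\label{eq:L}
L(z_0)=\frac1{1-\kappa},\qquad L(z_0)-1-z_0=\kappa,
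\end{equation}
and the second follows from the first.

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
For $\sigma<2/3$ there is nothing to prove, so let $\sigma\ge2/3$. Fix $\gamma$ with $\kappa<\gamma<\dim K$. By Frostman's lemma \cite[Theorem 8.8]{Mat}, $K$ carries a probability measure $\mu$ with $\mu(I)\lesssim|I|^\gamma$ for all intervals $I$. If $J$ is an interval with centre $\xi_0$ and length $\ell\ge1$, then
\begin{equation}\label{eq:frost}
\int_J|\hat\mu|^2\rmd\xi\lesssim\int_\RR|\hat\mu(\xi)|^2e^{-(\xi-\xi_0)^2/(2\ell^2)}\rmd\xi
\lesssim\ell\iint e^{-\ell^2(x-y)^2/2}\,\mu({\rm d}x)\mu({\rm d}y)\lesssim\ell^{1-\gamma}.
\end{equation}

Let $s$ be large and $\lambda=\max S_s$, which exists by Theorem \ref{thm:level}. By \eqref{eq:psiup}, $\lambda\gtrsim s$. Write $M=s+\phi(\lambda)=s^{1+z}$ with $z\ge0$. Then \eqref{eq:location} reads $\lambda\lesssim s^{L(z)}$. We apply \eqref{eq:frost} once to $[-\lambda,\lambda]$, and once to each interval of the cover from Lemma \ref{lem:size}. This gives
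\[
\frac1s\int_{S_s}|\hat\mu|^2\rmd\xi\lesssim\frac1s\min\Big\{\lambda^{1-\gamma},\frac\lambda M s^{1-\gamma}\Big\}
\lesssim\min\Big\{s^{(1-\gamma)L(z)-1},\,s^{L(z)-1-z-\gamma}\Big\}.
\]
The first exponent increases with $z$. The second has slope $1/\sigma-3/2\le0$. By \eqref{eq:L}, their values at $z_0$ are $(\kappa-\gamma)/(1-\kappa)$ and $\kappa-\gamma$. We use the first for $z\le z_0$ and the second for $z\ge z_0$, and conclude that the minimum is at most $s^{\kappa-\gamma}$. Summing over $s=2^j$ we obtain $\int|\hat\mu|^2|1+\psi|^{-1}\rmd\xi<\infty$, and Lemma \ref{lem:energy} applies.
\end{proof}

\subsection{Two independent subordinators}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
For $\sigma\le1/2$ we have
\[
\tau(\sigma)-\frac23=\frac{(1-2\sigma)(2-3\sigma)}{3(2-\sigma)}\ge0,
\]
so $\sigma_2>2/3$ in all cases. Put $g_i=\sigma_i/(2-\sigma_i)$. Then $g_2>1/2$.

For large $\lambda$ and $s_1,s_2\in\{2,4,8,\dots\}$ let
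\[
E=\big\{\xi\in[\lambda,2\lambda)\colon s_i/2\le|1+\psi_i(\xi)|<s_i\text{ for }i=1,2\big\}.
\]
If $E\ne\emptyset$ then $s_i\lesssim\lambda$ by \eqref{eq:psiup}, so only $O(\log^2\lambda)$ pairs $(s_1,s_2)$ occur. We shall find $\epsilon>0$ such that
\begin{equation}\label{eq:goal}
|E|/(s_1s_2)\lesssim\lambda^{-\epsilon}.
\end{equation}
Summation over $s_1$, $s_2$ and dyadic $\lambda$ then verifies the hypothesis of Lemma \ref{lem:energy}(2).

Assume $E\neq\emptyset$ and set $M_i=s_i+\phi_i(\lambda)$. Applying \eqref{eq:location} at a point of $E$ we get
\begin{equation}\label{eq:Mi}
M_i\gtrsim(\lambda^2/s_i)^{g_i}.
\end{equation}
By \eqref{eq:size}, $|E|\lesssim\lambda s_i/M_i$ for $i=1,2$. To get a third bound, use Lemma \ref{lem:size} to cover $E$ by $\lesssim\lambda/M_2$ intervals $J$ of length $2s_2$. If $\xi_0\in E\cap J$, then by \eqref{eq:subadd},
\[
(E\cap J)-\xi_0\subset\{|\psi_1|\le4s_1\}\cap[-2s_2,2s_2].
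\]
By \eqref{eq:size} and \eqref{eq:order}, the last set has measure $\lesssim s_1s_2^{1-\sigma_1}$. Altogether,
\[
\frac{|E|}{s_1s_2}\lesssim\min\Big\{\frac{\lambda}{M_1s_2},\frac{\lambda}{M_2s_1},\frac{\lambda}{M_2s_2^{\sigma_1}}\Big\}.
\]
Write $s_i=\lambda^{2-x_i}$, so that $x_i\in[1/2,2]$ for large $\lambda$. By \eqref{eq:Mi}, the three terms are $\lesssim\lambda^{I_1},\lambda^{I_2},\lambda^{I_3}$, where
\[
I_1=x_2-1-g_1x_1,\qquad I_2=x_1-1-g_2x_2,\qquad I_3=1-2\sigma_1-(g_2-\sigma_1)x_2 .
\]
By compactness, \eqref{eq:goal} follows if $\min\{I_1,I_2,I_3\}<0$ everywhere on $[1/2,2]^2$.

Suppose that all three numbers are nonnegative at some point. The inequality $I_3\ge0$ says that $g_2x_2+\sigma_1(2-x_2)\le1$. As $g_2>1/2$, this forces $\sigma_1<1/2$. Next, $I_1+g_1I_2\ge0$ says that $1+g_1\le x_2(1-g_1g_2)$. Combining the two inequalities,
\[
(1+g_1)(g_2-\sigma_1)\le(1-2\sigma_1)(1-g_1g_2).
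\]
Substituting $g_1=\sigma_1/(2-\sigma_1)$ we find
\[
g_2\le\frac{2-3\sigma_1+2\sigma_1^2}{2+\sigma_1-2\sigma_1^2}=\frac{\tau(\sigma_1)}{2-\tau(\sigma_1)}.
\]
This means $\sigma_2\le\tau(\sigma_1)$, a contradiction.
\end{proof}

\section{Sharpness}\label{sec:5}

\subsection{A family of subordinators}\label{sec:family}
Let $f\colon[0,\infty)\to[0,\infty)$ be continuous, increasing, concave and unbounded, with $f(0)=0$ and $f(\lambda)/\lambda\to0$ at infinity. For an increasing sequence $(\lambda_n\colon n\ge0)$ of positive numbers put
\[
M_n=f(\lambda_n),\qquad\beta_n=M_n/\lambda_n .
\]
We call the sequence \emph{admissible} if $M_0\ge1$, $\beta_0\le1$, and $M_n\ge2M_{n-1}$, $\beta_n\le\beta_{n-1}/2$ for all $n\ge1$. This holds whenever each term is large enough in terms of the previous ones. For such a sequence let
\[
a_n=\frac{\beta_{n-1}-\beta_n}{M_n},\qquad h_n=\frac{\beta_{n-1}}{M_n},\qquad T_t=\sum_{n\ge1}a_nN^n_t,
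\]
where the $N^n$ are independent Poisson processes with rates $M_n$. Since $\sum_nM_na_n=\beta_0$, this defines a driftless subordinator. For $\lambda\in[\lambda_{n-1},\lambda_n]$, the monotonicity and concavity of $f$ give
\begin{equation}\label{eq:minor}
\phi(\lambda)\ge M_n(1-e^{-\lambda a_n})\ge\tfrac12\min\{M_n,\lambda\beta_{n-1}/2\}\ge\tfrac14f(\lambda).
\end{equation}
Also $\phi(\lambda_n)\le\sum_{k\le n}M_k+\lambda_n\beta_n\le3f(\lambda_n)$. So for $f(\lambda)=\lambda^\sigma$ the process has order at least $\sigma$, and its range has dimension exactly $\sigma$.

At level $n$ we use the decomposition
\begin{equation}\label{eq:dec}
T_t=V^n_t+h_nN^n_t+Z^n_t,\qquad V^n_t=\sum_{k<n}a_kN^k_t,\qquad Z^n_t=\sum_{k>n}a_kN^k_t-\frac{\beta_n}{M_n}N^n_t .
\end{equation}
Here $V^n$ is a compound Poisson process of rate at most $2M_{n-1}$. It is independent of $(N^n,Z^n)$, and its law depends only on $\lambda_0,\dots,\lambda_{n-1}$. Since $\sum_{k>n}M_ka_k=\beta_n$, the L\'evy process $Z^n$ is centred, and
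\begin{equation}\label{eq:var}
\EE(Z^n_t)^2\le t\Big(\frac{\beta_n^2}{M_{n+1}}+\frac{\beta_n^2}{M_n}\Big)\le\frac{2tM_n}{\lambda_n^2}.
\end{equation}

A \emph{comb} with spacing $h$, $j$ teeth and width $\delta$ is a translate of $\{0,h,\dots,(j-1)h\}+[0,\delta]$. If two combs $\Gamma$ and $\Gamma'$ have the same spacing, then
\begin{equation}\label{eq:comb}
|\Gamma-\Gamma'|\le(j+j')(\delta+\delta').
\end{equation}

\begin{lemma}\label{lem:comb}
Let $R\ge1$ and $1\le\ell\le M_n$. There are a finite deterministic index set $\mathcal J$ and random variables $\Pi_J,j_J,\delta_J$, $J\in\mathcal J$, with the following properties. The set $\{T_t\colon t\le R\}$ is covered by a family consisting, for each $J$, of $\Pi_J$ combs with spacing $h_n$, $j_J$ teeth and width $\delta_J$. The variable $\Pi_J$ is independent of $(j_J,\delta_J)$, and
\[
\sum_J\EE\Pi_J\lesssim R\Big(\frac{M_n}\ell+M_{n-1}\Big),\qquad\EE j_J^2\lesssim\ell^2,\qquad\EE\delta_J^2\lesssim\frac{\ell}{\lambda_n^2}.
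\]
\end{lemma}

\begin{proof}
Split $[0,R]$ into $\lceil RM_n/\ell\rceil$ equal intervals $J$. Let $\Pi_J-1$ and $j_J-1$ be the numbers of jumps of $V^n$ and of $N^n$ in $J$, and let $\delta_J$ be the oscillation of $Z^n$ on $J$. The covering follows from \eqref{eq:dec}. The first two estimates are Poisson moments. The third follows from \eqref{eq:var} and Doob's inequality.
\end{proof}

\subsection{Singular potential measures}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
The assumptions imply $f(\lambda)/\lambda\to0$. In view of \eqref{eq:minor}, we replace $f$ by $4f$ and use the construction above. Suppose that $\lambda_0,\dots,\lambda_{n-1}$ have been chosen. Take a finite set $F_n$ with
\begin{equation}\label{eq:Fn}
\PP(V^n_t\in F_n\text{ for all }t\le n)\ge1-2^{-n},
\end{equation}
and put
\[
\delta_n=2^n\sqrt{2nM_n}/\lambda_n,\qquad A_n=F_n+h_n\ZZ+[-\delta_n,\delta_n].
\]
By \eqref{eq:dec}, \eqref{eq:var} and Kolmogorov's inequality, the probability that $T_t\in A_n$ for all $t\le n$ is at least $1-2^{-n}-4^{-n}$. On the other hand,
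\[
\frac{\delta_n}{h_n}=\frac{2^n\sqrt{2n}}{\beta_{n-1}}\Big(\frac{f(\lambda_n)}{\lambda_n^{2/3}}\Big)^{3/2}.
\]
The set $F_n$ and the first factor are already fixed. By the hypothesis on $f$, we can choose an arbitrarily large $\lambda_n$ for which $|A_n\cap[-n,n]|\le2^{-n}$. The set $A=\liminf_nA_n$ is then null, and $\calR\subset A$ almost surely by the Borel--Cantelli lemma.
\end{proof}

\subsection{Large polar sets}
In this subsection $f(\lambda)=\lambda^\sigma$ with $\sigma\in(0,1)$, and $\lambda_n=\lambda_0^{(n+1)!}$ with $\lambda_0$ large. Thus $M_{n-1}$ and $\beta_{n-1}$ are both $M_n^{o(1)}$, and $h_n=M_n^{-1+o(1)}$.

\begin{lemma}\label{lem:cantor}
Let $u,v>0$ and $w$ satisfy
\begin{equation}\label{eq:uvw}
u+v<1,\qquad1+u<w\le\frac1\sigma-\frac v2 .
\end{equation}
Then there is a compact essentially polar set $K$ with
\[
\dim K\ge\min\Big\{\frac u{1-v},\frac{u+v}w\Big\}.
\]
\end{lemma}

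\begin{proof}
Let $B_n=\lceil M_n^u\rceil$, $\ell_n=\lfloor M_n^v\rfloor$ and $\delta_n=M_n^{-w}$. Start at a large level with a single interval of length $\delta_{n_0}$. To pass from level $n-1$ to level $n$, divide each interval into $B_n$ equal parts. In each part place a comb with spacing $h_n$, $\ell_n$ teeth and width $\delta_n$. The teeth are the intervals of level $n$. They are disjoint since $w>1$, and the combs fit since $u+v<1$ and $\delta_{n-1}=M_n^{o(1)}$. Let $K$ be the limiting set.

For each large $n$, the set $K$ is covered by $M_n^{u+o(1)}$ combs of level $n$. We apply Lemma \ref{lem:comb} with $\ell=\ell_n$ and note that $\sqrt{\ell_n}/\lambda_n\le M_n^{-w}$ by \eqref{eq:uvw}. By \eqref{eq:comb} and the Cauchy--Schwarz inequality, for each fixed $R$,
\[
\EE\big|K-\{T_t\colon t\le R\}\big|\le M_n^{u+o(1)}\cdot M_n^{1-v}\cdot M_n^{v}\cdot M_n^{-w}=M_n^{1+u-w+o(1)}.
\]
This tends to zero, so $K$ is essentially polar.

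Let $\mu$ be the probability measure on $K$ giving the same mass $p_n$ to all intervals of level $n$. Fix $\gamma>0$ smaller than the minimum in the statement. For large $n$,
\[
p_n\le(B_n\ell_n)^{-1}\le\delta_n^\gamma,\qquad B_n^{-1}\le(\ell_nh_n)^\gamma .
\]
Let $I$ be an interval of length $r\in[\delta_n,\delta_{n-1})$. If $r\ge\delta_{n-1}/B_n$, then $\mu(I)\lesssim p_{n-1}r/\delta_{n-1}\le r^\gamma$. Otherwise $I$ meets a bounded number of combs, each of mass at most $B_n^{-1}$. If in addition $r\ge h_n$, then
\[
\mu(I)\lesssim B_n^{-1}\min\Big\{1,\frac r{\ell_nh_n}\Big\}\le B_n^{-1}\Big(\frac r{\ell_nh_n}\Big)^\gamma\le r^\gamma .
\]
If $r<h_n$, then $\mu(I)\lesssim p_n\le r^\gamma$. Hence $\dim K\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
A countable union of essentially polar sets is essentially polar. So, in view of part (1), it is enough to find such sets of dimension at least $\gamma$ for all $\gamma<\kappa(\sigma)$ close to $\kappa(\sigma)$.

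If $\sigma<2/3$, take $u=\epsilon-\epsilon^2$, $v=1-\epsilon$ and $w=1+\epsilon$. Then \eqref{eq:uvw} holds for small $\epsilon>0$, and Lemma \ref{lem:cantor} gives dimension at least $1-\epsilon$.

If $2/3\le\sigma<1$, let $0<\gamma<\kappa=\kappa(\sigma)$ and take
\[
u=\frac\gamma{1+z_0},\qquad v=\frac{z_0}{1+z_0},\qquad w=\frac{L(z_0)}{1+z_0}=\frac1\sigma-\frac v2 .
\]
Then $u+v<1$, and by \eqref{eq:L}, $w-1-u=(\kappa-\gamma)/(1+z_0)>0$. Finally $u/(1-v)=\gamma$, and
\[
\frac{u+v}w=(\gamma+z_0)(1-\kappa)=\gamma+\kappa(\kappa-\gamma)\ge\gamma .\qedhere
\]
\end{proof}

\subsection{Disjoint ranges}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $\Lambda_n=\Lambda_0^{(n+1)!}$ with $\Lambda_0$ large. The second subordinator is built from $f(\lambda)=\lambda^{\sigma_2}$ and the sequence $(\Lambda_n)$. Its spacing at level $n$ is $\Lambda_{n-1}^{\sigma_2-1}\Lambda_n^{-\sigma_2}$.

Suppose first that $\sigma_2<2/3$. Let the first subordinator be an independent copy of the second. Its order is at least $\sigma_2\ge\sigma_1$. Apply Lemma \ref{lem:comb} to both processes with $\ell=\Lambda_n^{\sigma_2}$. By \eqref{eq:comb}, for fixed $R$ the difference of the ranges up to time $R$ has expected measure at most $\Lambda_n^{o(1)}\ell^{3/2}/\Lambda_n$. This tends to zero.

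Now let $2/3\le\sigma_2<\tau(\sigma_1)$. Then $\sigma_1<1/2<\sigma_2<1$. Put
\[
\theta=\frac{\sigma_2-\sigma_1}{1-\sigma_1}\in(0,1),\qquad\Theta_n=\Lambda_n^\theta\Lambda_{n-1}^{1-\theta}.
\]
The first subordinator is built from $f(\lambda)=\lambda^{\sigma_1}$ and the sequence $\Lambda_0,\Theta_1,\Lambda_1,\Theta_2,\Lambda_2,\dots$, which is admissible for large $\Lambda_0$. Its spacing at the level of $\Lambda_n$ is
\[
\Theta_n^{\sigma_1-1}\Lambda_n^{-\sigma_1}=\Lambda_{n-1}^{\sigma_2-1}\Lambda_n^{-\sigma_2},
\]
the same as for the second subordinator. Apply Lemma \ref{lem:comb} to both processes at this level with
\[
\ell=(\Lambda_n/\Theta_n)^{\sigma_1}=\Lambda_n^{\sigma_1(1-\sigma_2)/(1-\sigma_1)+o(1)}.
\]
For fixed $R$ and large $n$, the expected numbers of combs are $\lesssim\Lambda_n^{\sigma_1}/\ell$ and $\lesssim\Lambda_n^{\sigma_2}/\ell$. By \eqref{eq:comb}, independence and the Cauchy--Schwarz inequality, the difference of the ranges up to time $R$ has expected measure
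\[
\lesssim\frac{\Lambda_n^{\sigma_1+\sigma_2}}{\ell^2}\cdot\ell\cdot\frac{\sqrt\ell}{\Lambda_n}=\Lambda_n^{\rho+o(1)},\qquad
\rho=\sigma_1+\sigma_2-1-\frac{\sigma_1(1-\sigma_2)}{2(1-\sigma_1)} .
\]
Since $\rho=\frac{2-\sigma_1}{2(1-\sigma_1)}\big(\sigma_2-\tau(\sigma_1)\big)<0$, the proof is complete.
\end{proof}

\section{Applications}\label{sec:6}

\subsection{Sobolev inequalities}
Convolution with $U^1$ is the inverse of $1+\phi(\partial_x)$, where $\phi(\partial_x)$ is the generalized fractional derivative associated with $\bfT$. From the critical order on, the Hardy--Littlewood--Sobolev inequality for this operator is decided by the growth of $\phi$ alone.

\begin{corollary}\label{cor:sobolev}
Let $\sigma\in[2/3,1)$, and let $1<p<q<\infty$ satisfy $1/p-1/q=\sigma$. For every subordinator the following are equivalent:
\begin{enumerate}
\item $\bfT$ has order at least $\sigma$;
\item $U^1$ has a density in $L^{1/(1-\sigma),\infty}(\RR)$;
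\item $\|U^1*g\|_q\lesssim\|g\|_p$ for all $g\in L^p(\RR)$.
\end{enumerate}
For $\sigma<2/3$, condition (1) does not imply (2).
\end{corollary}

\begin{proof}
Assume (1). By Theorem \ref{thm:level}, $1/(1+\psi)\in L^{1/\sigma,\infty}$. We have $1<1/\sigma<2$, and for $1<r<2$ the Fourier transform maps $L^{r,\infty}$ into $L^{r/(r-1),\infty}$ by real interpolation, see \cite{BL}. This gives (2). Young's inequality for weak Lebesgue spaces shows that (2) implies (3). Testing (3) on the indicator of $[0,2r]$ we get $U^1([0,r])\lesssim r^\sigma$ for all $r>0$. Hence $1/(1+\phi(\lambda))=\int e^{-\lambda y}U^1({\rm d}y)\lesssim\lambda^{-\sigma}$, which is (1). The last assertion follows from Theorem \ref{thm:A}(2).
\end{proof}

\subsection{Green functions without transition densities}
In \cite{GLT} the Green function is obtained by integrating the transition density in time. That route is not available under \eqref{eq:order}, as the following variant of Orey's example \cite{Orey} shows.

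\begin{proposition}\label{prop:nodensity}
For every $\sigma\in(0,1)$ there is a driftless subordinator of order at least $\sigma$ such that the law of $T_t$ is singular for every $t>0$. If $\sigma\ge2/3$, it has a continuous and strictly positive Green function on $(0,\infty)$.
\end{proposition}

\begin{proof}
Use the construction of Section \ref{sec:family} with $f(\lambda)=\lambda^\sigma$, and let $F_n$ be as in \eqref{eq:Fn}. The variable $\sum_{k>n}a_kN^k_t$ has mean $\beta_nt$ and variance at most $t/M_{n+1}$. Put
\[
\delta_n=2^n\sqrt{n/M_{n+1}},\qquad A_n(t)=F_n+a_n\ZZ+\beta_nt+[-\delta_n,\delta_n].
\]
For $t\le n$, Chebyshev's inequality gives $\PP(T_t\in A_n(t))\ge1-2^{-n}-4^{-n}$. Neither $F_n$ nor $a_n$ depends on $\lambda_{n+1}$. So we can take $\lambda_{n+1}$ large enough that $|A_n(t)\cap[-n,n]|\le2^{-n}$ for all $t$. Then, for each $t>0$, the law of $T_t$ is carried by the null set $\liminf_nA_n(t)$. The last claim is Theorem \ref{thm:A}(1).
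\end{proof}

\end{document}
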